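\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\jj}{\mathbf j}
\newcommand{\ii}{\mathbf i}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Monomial convergence on the infinite polydisc]{Monomial convergence on the infinite polydisc:\\ the exact second term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bohr's problem of locating the points $z\in B_{c_0}$ at which the monomial expansion of every bounded holomorphic function converges absolutely. To first order, the boundary of this set is known to be $\sum_{j\le n}z_j^{*2}\sim\log n$. We prove that, to second order, it is
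\[
\sum_{j\le n}z_j^{*2}=\log n-3\Big(\frac{(\log 2)^2}{2}\,\log n\Big)^{1/3}.
\]
If the sums eventually stay below such a curve with a larger constant, there is convergence. If they eventually stay above one with a smaller constant, there is not. In particular, convergence fails at $(1/\sqrt{n+1})_n$. The same threshold holds for the multiplicative $\ell_1$-multipliers of bounded Dirichlet series.
\end{abstract}

\maketitle

\section{Introduction and main results}

On a polydisc of finite dimension, the Taylor series of a holomorphic function converges absolutely at every point. A holomorphic function $f$ on the open unit ball $B_X$ of a Banach sequence space still has Taylor coefficients $c_\alpha(f)$, indexed by the finitely supported multi-indices. It has been known since Toeplitz, however, that the resulting series need not converge absolutely. For the space $H_\infty(B_X)$ of bounded holomorphic functions one is thus led to the \emph{set of monomial convergence}
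\[
\mon H_\infty(B_X)=\Big\{z\in\CC^{\mathbb N}:\ \sum_\alpha|c_\alpha(f)z^\alpha|<\infty\ \text{ for all } f\in H_\infty(B_X)\Big\}.
\]

The original case is $X=c_0$, which Bohr \cite{Bohr} met in his work on the absolute convergence of Dirichlet series. He proved that the set contains $\ell_2\cap B_{c_0}$, and Bohnenblust and Hille \cite{BH} showed that the exponent $2$ cannot be increased. After the systematic study in \cite{DMP}, Bayart, Defant, Frerick, Maestre and Sevilla-Peris \cite[Theorem~2.2]{BDFMS} found the correct scale. Writing $z^*$ for the decreasing rearrangement of $z\in B_{c_0}$, they proved
\begin{equation}\label{first}
\limsup_n\frac{\sum_{j\le n}z_j^{*2}}{\log n}<1
\ \Longrightarrow\ z\in\mon H_\infty(B_{c_0})\ \Longrightarrow\
\limsup_n\frac{\sum_{j\le n}z_j^{*2}}{\log n}\le1 .
\end{equation}
Their proof of the second implication uses random signs and gives $\sum_{j\le n}z_j^{*2}\le\log n+O(\log\log n)$.

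Our starting point is the paper of Galicer, Mansilla, Muro and Sevilla-Peris \cite{GMMS}. They took \eqref{first} as the model for their inclusions for $H_\infty(B_{\ell_r})$, $1<r\le2$, while noting that the model itself is not optimal. Wang \cite{W} has recently determined the sets of monomial convergence for homogeneous polynomials, and for all holomorphic functions, on the classical sequence spaces. For bounded functions on $B_{c_0}$ we know of no criterion finer than those in \cite{BDFMS}, and these do not decide the sequence $(1/\sqrt{n+1})_n$.

We determine the next term, together with its constant. Put
\[
\mathfrak d_n(z)=\frac{\log n-\sum_{j\le n}z_j^{*2}}{(\log n)^{1/3}},
\qquad
c_*=3\Big(\frac{(\log2)^2}{2}\Big)^{1/3}=1.86\ldots
\]
In Theorem~\ref{main} we prove that
\[
\big\{z\in B_{c_0}:\liminf_n\mathfrak d_n(z)>c_*\big\}\subset\mon H_\infty(B_{c_0})\subset\big\{z\in B_{c_0}:\limsup_n\mathfrak d_n(z)\ge c_*\big\}.
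\]
This decides every sequence for which $\mathfrak d_n(z)$ has a limit in $[-\infty,\infty]$ other than $c_*$. It makes no claim when $\liminf\mathfrak d_n\le c_*\le\limsup\mathfrak d_n$. The cube root is a feature of the infinite polydisc. For the Bohr radius $K_n$ of the $n$-dimensional polydisc, where all coordinates have the same size, Pellegrino and Teixeira \cite[Theorem~D]{PT} showed that $nK_n^2=\log n+O(\log\log n)$.

The upper inclusion, proved in Section~\ref{secupper}, needs polynomials that do better than independent signs. We build them so that the values of the first variables select a small proportion of the last variables, and only these contribute substantially to the supremum norm.

The lower inclusion, proved in Section~\ref{seclower}, shows that this construction is optimal. As in \cite{BDFMS}, we separate the $k$ largest indices of each monomial from the others. We then compare coefficient sums with the value of a stochastic control problem on the torus. The main tool, developed in Section~\ref{secdrift}, is to multiply the optimal drift by a complex parameter and apply the three lines theorem. With $t=\log n$, both halves of the proof lead to the quantity
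\[
\min_{k>0}\big(k+(\log 2)\sqrt{2t/k}\,\big)=c_*t^{1/3}.
\]
Examples and the consequence for Dirichlet series are given in Section~\ref{seccons}.

\section{Preliminaries}

Norms $\|g\|_q$ and unlabelled integrals refer to normalized Haar measure on a torus. The letter $C$ denotes constants that may change from line to line.

We use the following facts, for which we refer to \cite[Section~2]{BDFMS}. The set $\mon H_\infty(B_{c_0})$ is contained in $B_{c_0}$. Membership of a point $z\in B_{c_0}$ is unaffected by passing to $z^*$, or by changing finitely many coordinates within the open disc. For $z\ge0$ write
\[
A(f)=\sum_\alpha|c_\alpha(f)|z^\alpha,\qquad F(n)=\sum_{j\le n}z_j^2 .
\]
By the closed graph theorem and approximation by Fej\'er means, $z\in\mon H_\infty(B_{c_0})$ if and only if $A(f)\le C_z\|f\|_\infty$ for all polynomials in finitely many variables. The \emph{mass} of a set $E$ of indices is $\sum_{j\in E}z_j^2$.

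Weissler's inequality \cite{We} says that a bounded holomorphic function on the disc satisfies
\begin{equation}\label{weissler}
\sum_\alpha (q/2)^{|\alpha|}|c_\alpha(g)|^2\le\|g\|_q^2\qquad(0<q\le2).
\end{equation}
For $1\le q\le2$, Minkowski's inequality extends it to several variables (see \cite{Ba}), and also to functions with values in an $L_q$-space, with norms in place of moduli. The Bohnenblust--Hille inequality, in the form proved in \cite{DFOOS}, says that the coefficients of a polynomial $P$ of degree at most $k$ have $\ell_{2k/(k+1)}$-norm at most $C^k\|P\|_\infty$.

We write $H$ for Shannon entropy and $\operatorname{Ent}(\mu|\lambda)=\int\log(d\mu/d\lambda)\,d\mu$ for relative entropy. By \emph{Gibbs' inequality} we mean either of
\[
\int v\,d\mu\le\log\int e^v\,d\lambda+\operatorname{Ent}(\mu|\lambda),
\qquad
\EE v(\xi)+H(\xi)\le\log\sum_x e^{v(x)},
\]
where $\mu$ is a probability measure and $\xi$ takes finitely many values.

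Finally we recall sweeping, or balayage. Let $\frac12\le R\le1$ and let $\mu$ be a probability measure on $\{|x|\le R\}$. Replacing each point by its harmonic measure gives a probability measure $\tilde\mu$ on $R\TT$ with the same moments $\mu_p=\int x^p\,d\mu$, $p\ge1$. For continuous subharmonic $v$ we have $\int v\,d\mu\le\int v\,d\tilde\mu$. If $|\mu_p|\le\xi^p$ with $\xi\le1/10$, the density of $\tilde\mu$ at $R\omega$ is $1+2\re\sum_{p\ge1}\overline{\mu_p}R^{-p}\omega^p$. Taylor's formula then gives
\begin{equation}\label{sweep}
\operatorname{Ent}(\tilde\mu\,|\,\text{Haar})=R^{-2}|\mu_1|^2+O(\xi^3).
\end{equation}
We denote by $P_a$ the harmonic measure on $\TT$ of a point $a$ of the disc. Its moments are $a^p$.

\section{Processes with small drift}\label{secdrift}

The control problem below is a discrete analogue, on the torus, of the variational formula of Bou\'e and Dupuis \cite{BD} and Borell \cite{Bo}.

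Throughout this section $0<\veps\le1/100$, and $t$ is sufficiently large in terms of $\veps$. We put $L=t^3$ and $M=\lceil\log^2t\rceil$. We are given numbers $\kappa_1,\dots,\kappa_N\in[0,\veps]$ and positive weights $\zeta_1,\dots,\zeta_N$ with
\[
\log(1/\zeta_i^2)\ge t^{1/4},\qquad\sum_i\zeta_i^2\le t^2 .
\]
All estimates are uniform in these data, and in particular in $N$.

Let $0\le m\le M$. A \emph{process of class $m$} is a sequence $X=(X_1,\dots,X_N)$ of complex random variables, adapted to a filtration $(\mathcal F_i)$, such that
\begin{equation}\label{class}
|X_i|\le R_m:=1-(2M-m)t^{-5},\qquad
\big|\EE[X_i^p|\mathcal F_{i-1}]\big|\le(4^m\zeta_i^{1-\veps})^p\quad(p\ge1).
\end{equation}
These conditions persist for any smaller filtration to which $X$ is adapted. The \emph{drift} of $X$ is $a_i=\EE[X_i|\mathcal F_{i-1}]$. For a continuous plurisubharmonic function $u$ on $\CC^N$ we define
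\[
V_m(u)=\sup\Big\{\EE u(X)-\sum_i(1+\kappa_i)\EE|a_i|^2:\ X\text{ of class }m\Big\}.
\]
To a polynomial $g$ with $\|g\|_\infty\le1$ we attach $u_g=\log(|g|^2+e^{-L})$. On the closed polydisc $-L\le u_g\le1$, and therefore $-L\le V_0(u_g)\le\dots\le V_M(u_g)\le1$. We shall often use that
\begin{equation}\label{tiny}
4^{M+1}\zeta_i^{\veps}\le t^{-6},\qquad\sum_i(4^M\zeta_i^{1-\veps})^3=o(1).
\end{equation}

\begin{lemma}\label{basic}
Let $u$ be continuous and plurisubharmonic.
\begin{enumerate}
\item[(a)] Every process of class $m$ satisfies $\EE u(X)\le\log\int_{\TT^N}e^u+\sum_i\EE|a_i|^2+o(1)$.
\item[(b)] The value $V_m(u)$ is attained by a process with values in $(R_m\TT)^N$, with its natural filtration.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u_i(x_1,\dots,x_i)$ be the logarithm of the integral of $e^u$ in the remaining variables. It is plurisubharmonic. Sweep the conditional law of $X_i$ onto $\TT$. Gibbs' inequality and \eqref{sweep} give
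\[
\EE[u_i(X_{\le i})|\mathcal F_{i-1}]\le u_{i-1}(X_{<i})+|a_i|^2+O\big((4^m\zeta_i^{1-\veps})^3\big).
\]
Now take expectations and add.

(b) This time put $u_N=u$ and
\[
u_{i-1}(x_{<i})=\max_\mu\Big(\int u_i(x_{<i},x)\,d\mu(x)-(1+\kappa_i)|\mu_1|^2\Big),
\]
where $\mu$ runs over the weakly compact set of laws that \eqref{class} allows for $X_i$. By downward induction each $u_i$ is continuous and plurisubharmonic. By sweeping, the maximum is attained at a measure on $R_m\TT$, which can be selected as a Borel function of $x_{<i}$. Successive conditioning gives $V_m(u)\le u_0$, and the selected measures define a process for which equality holds.
\end{proof}

\subsection{Dilating the drift}

\begin{proposition}\label{dilate}
Let $(g_\beta)$ be a finite family of polynomials with $\|g_\beta\|_\infty\le1$, put $u_\beta=u_{g_\beta}$, and let $\beta$ be a random index. There are $m<M$, a number $\chi\ge0$ and a process $X$ of class $m$ for the filtration $\sigma(\beta,X_{\le i})$ with the following properties. It takes values in $(R_m\TT)^N$, its law given $\beta$ depends only on $g_\beta$, and
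\begin{equation}\label{value}
\EE u_\beta(X)-\sum_i(1+\kappa_i)\EE|a_i|^2\ge\EE V_0(u_\beta)-1+\chi\sqrt{\log t}.
\end{equation}
Moreover, let $\mathcal G\subset\sigma(\beta)$ be a $\sigma$-algebra, let $s_i\in[0,1]$, and put
\[
b_i=\EE[X_i|\mathcal G,X_{<i}],\qquad W=\sum_is_i\EE|b_i|^2,\qquad X_i^w=X_i+(e^{s_iw}-1)b_i\quad(w\in\CC).
\]
Then:
\begin{enumerate}
\item[(a)] The expected relative entropy of the law of $X$ given $\mathcal G$, with respect to Haar measure on $(R_m\TT)^N$, is $\sum_i\EE|b_i|^2+o(1)$.
\item[(b)] If $\re w\le\veps$, then $X^w$ is of class $m+1$ for the filtration $\sigma(\mathcal G,X_{\le i})$, with drift $e^{s_iw}b_i$.
\item[(c)] For every real $\sigma$,
\[
\sup_{\re w=\sigma}\EE u_\beta(X^w)\ge\EE u_\beta(X)+2\sigma W-|\sigma|(5\veps W+\chi/\veps).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The numbers $y_m=\EE V_m(u_\beta)-\EE V_0(u_\beta)+1$ are nondecreasing and lie in $[1,L+2]$. Since $(1+1/\sqrt{\log t})^M>L+2$, there is $m<M$ with
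\[
\chi:=y_{m+1}-y_m\le y_m/\sqrt{\log t}.
\]
Given $\beta$, let $X$ be the optimal process of class $m$ from Lemma~\ref{basic}(b). This gives \eqref{value}, and also $\sum\EE|b_i|^2\le\sum\EE|a_i|^2\le L+1$. Part (a) now follows from the chain rule for relative entropy, \eqref{sweep} and \eqref{tiny}, because $(R_m^{-2}-1)L=o(1)$.

If $\re w\le\veps$, the term added to $X_i$ is predictable and has modulus at most $3\cdot4^m\zeta_i^{1-\veps}\le t^{-5}$. By the binomial formula, $X^w$ is of class $m+1$ for both filtrations. This proves (b).

For the filtration $\sigma(\beta,X_{\le i})$ the drift of $X^w$ is $(a_i-b_i)+e^{s_iw}b_i$, and the two summands are orthogonal. Put $\varphi(w)=\EE u_\beta(X^w)$. For $\re w\le\veps$, the definition of $\chi$ gives
\[
\varphi(w)\le\varphi(0)+\chi+\sum_i(1+\kappa_i)(e^{2s_i\re w}-1)\EE|b_i|^2 .
\]
Thus $\Phi(\sigma)=\sup_{\re w=\sigma}\varphi(w)$ satisfies
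\[
\Phi(0)\ge\varphi(0),\qquad\Phi(\pm\veps)\le\varphi(0)+\chi\pm2\veps W+5\veps^2W .
\]
The function $\varphi$ is subharmonic on $\CC$ and bounded on vertical strips, so $\Phi$ is convex by the three lines theorem. For $\sigma>0$ we compare with the chord over $[-\veps,0]$, and for $\sigma<0$ with the chord over $[0,\veps]$. This gives (c).
\end{proof}

\subsection{A lower bound for the value}

Let $\nu=\bigotimes_i\nu_i$ be the probability measure on $\mathbb N_0^N$ with $\nu_i(p)=(1-\zeta_i^2)\zeta_i^{2p}$.

\begin{proposition}\label{coeff}
Let $\veps\ge\delta_1\ge\dots\ge\delta_N\ge1/t$ satisfy $\delta_i\log(1/\zeta_i^2)\ge\log^2t$, and put $\rho_i=(1-2\delta_i)/\sqrt{1+\kappa_i}$. Every polynomial $g$ with $\|g\|_\infty\le1$ satisfies
\[
V_0(u_g)\ge2\log\big\|\big(c_\alpha(g)\rho^\alpha\zeta^{-\alpha}\big)_\alpha\big\|_{L_{2-\delta_1}(\nu)}+\sum_i(1-\delta_i)\zeta_i^2-2 .
\]
\end{proposition}

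The proof treats one variable at a time. Put $\eta=L^{-6}$. In the next lemma $\zeta,\delta,\kappa$ stand for $\zeta_i,\delta_i,\kappa_i$, with $i$ fixed. Note that $\zeta^\delta\le e^{-(\log^2t)/2}$ is smaller than any fixed power of $\eta$.

\begin{lemma}\label{onevar}
Let $r=2-\delta$ and $\rho=(1-\delta)/\sqrt{1+\kappa}$. Let $g=\sum_pg_px^p$ be a polynomial with values in a finite-dimensional $L_r$-space, and suppose that
\[
\Big(\int\|g\|^{2\eta}\,dP_a\Big)^{1/\eta}\le e^{(1+\kappa)|a|^2}\qquad\text{whenever }|a|\le\zeta^{1-\veps}.
\]
Then $\sum_p\zeta^{\delta p}\rho^{rp}\|g_p\|^r\le1+\delta\zeta^2$.
\end{lemma}

\begin{proof}
Assume $g\ne0$. Write $g=h\Theta$, where $h=\sum h_px^p$ is the outer function with $|h|=\|g\|$ on $\TT$ and $h_0>0$. Then $\|\Theta\|\le1$ on the disc and $\|h\|_{2\eta}\le1$. Put $\Delta=1-\|g_0\|^2$. This is at least $1-h_0^2$ and at least $1-\|\Theta_0\|^2$. So \eqref{weissler}, applied to $h$ and to $\Theta$, gives for $p\ge1$
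\begin{equation}\label{taylor}
|h_p|,\ \|\Theta_p\|\le\eta^{-p/2}\sqrt\Delta,\qquad\|g_p\|\le(p+1)\eta^{-p/2}\sqrt\Delta .
\end{equation}
The term $p=0$ of our sum is at most $1-(1-\delta/2)\Delta$. Since $\eta^{-4/\delta}\le\zeta^{-1/4}$, Young's inequality bounds the terms with $p\ge2$ by
\[
\sum_{p\ge2}\big(\eta^{2p}\|g_p\|^2+(\zeta^2\eta^{-4/\delta})^p\big)\le C\eta^2\Delta+\zeta^3\le\frac\delta2(\Delta+\zeta^2).
\]
It remains to show that
\begin{equation}\label{linear}
\zeta^\delta\rho^r\|g_1\|^r\le(1-\delta)\Delta+\frac\delta2\zeta^2 .
\end{equation}
If $\Delta>\zeta^{2-\veps}$, then by \eqref{taylor} the left side is at most $4\eta^{-1}\zeta^{\veps\delta/2}\Delta\le\Delta/2$.

Suppose that $\Delta\le\zeta^{2-\veps}$ and take $a=\overline{h_1}/(1+\kappa)$. Then $|a|\le\sqrt{\Delta/\eta}\le\zeta^{1-\veps}$, and Jensen's inequality gives $|h(a)|\le e^{(1+\kappa)|a|^2/2}$. Expanding both sides with the help of \eqref{taylor}, we obtain
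\[
h_0+\frac{|h_1|^2}{1+\kappa}\le1+\frac{|h_1|^2}{2(1+\kappa)}+C\eta^{-2}\Delta^{3/2}.
\]
Hence $|h_1|^2\le(1+\kappa)(1-h_0^2)+\delta\Delta$. The function $(h_0+h_1x)\Theta$ has the same first two coefficients as $g$. Applying \eqref{weissler} to it gives $\|g_0\|^2+\frac r2\|g_1\|^2\le h_0^2+|h_1|^2$. Therefore $\frac r2\|g_1\|^2\le(1+\kappa+\delta)\Delta$, and so $\frac r2\rho^2\|g_1\|^2\le(1-\delta)\Delta$. Young's inequality now gives \eqref{linear}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{coeff}]
For $0\le i<N$, let $\mathcal N_i(x_{\le i})$ be the norm of $\big(c_\alpha(g(x_{\le i},\cdot))\rho^\alpha\zeta^{-\alpha}\big)_\alpha$ in $L_{2-\delta_{i+1}}(\nu_{i+1}\otimes\dots\otimes\nu_N)$, and let $\mathcal N_N=|g|$. Fix $x_{<i}$ and regard this family of coefficients as a function of $x$, where $x_i=R_0x$, with values in $L_{2-\delta_i}$. Its norm there is at most $\mathcal N_i$, because $\delta_i\ge\delta_{i+1}$. Also $1-2\delta_i\le R_0(1-\delta_i)$. By homogeneity, Lemma~\ref{onevar} provides $a$ with $|a|\le\zeta_i^{1-\veps}$ and
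\[
e^{\eta(1-\delta_i)\zeta_i^2}\,\mathcal N_{i-1}(x_{<i})^{2\eta}\le e^{-\eta(1+\kappa_i)|a|^2}\int\mathcal N_i(x_{<i},R_0x)^{2\eta}\,dP_a(x).
\]
Choose $a$ as a Borel function of $x_{<i}$, and give $X_i/R_0$ the conditional law $P_a$. This defines a process of class $0$ with drift $a_i=R_0a$. Put
\[
\mathcal E=\sum_i(1+\kappa_i)|a_i|^2,\qquad v=2\log\mathcal N_0+\sum_i(1-\delta_i)\zeta_i^2,\qquad Z=u_g(X)-\min(\mathcal E,L^3).
\]
Iterating the last inequality gives $\EE e^{\eta Z}\ge e^{\eta v}$. As $Z$ ranges in an interval of length $2L^3$, Hoeffding's lemma yields $\EE Z\ge v-1$.

We may assume $v>-L$. Then $\EE\min(\mathcal E,L^3)\le L+2$, so the event $\{\mathcal E>L^3\}$ has probability at most $(L+2)/L^3$. Modify the process so that, once the partial sums of $\mathcal E$ exceed $L^3$, the remaining coordinates are independent and uniform on $R_0\TT$. For the new process, $u_g(X)-\mathcal E$ equals $Z$ outside that event and is at least $Z-(L+2)$ on it. Its expectation is therefore at least $v-2$.
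\end{proof}

\section{Monomial convergence for bounded holomorphic functions on $B_{c_0}$}

\begin{theorem}\label{main}
Let $c_*=3\big((\log2)^2/2\big)^{1/3}$. Then
\[
\big\{z\in B_{c_0}:\liminf_n\mathfrak d_n(z)>c_*\big\}\subset\mon H_\infty(B_{c_0})\subset\big\{z\in B_{c_0}:\limsup_n\mathfrak d_n(z)\ge c_*\big\}.
\]
\end{theorem}

The two inclusions have independent proofs. In both we assume that $z=z^*$ and that all $z_j$ are positive, since finitely supported sequences are trivial.

\subsection{The upper inclusion}\label{secupper}

We need a multilinear form of Chevet's inequality \cite{Ch}. Let $\mathbf G$ be an $N$-linear form with independent standard complex Gaussian coefficients. Let $K_1,\dots,K_N$ be subsets of Euclidean unit balls. Then
\begin{equation}\label{chevet}
\EE\sup_{\xi_a\in K_a}|\mathbf G(\xi_1,\dots,\xi_N)|\le\sqrt N\sum_a\EE\sup_{\xi\in K_a}|\langle\gamma_a,\xi\rangle|,
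\end{equation}
where the $\gamma_a$ are standard complex Gaussian vectors. Indeed, we may assume that the $K_a$ are circled and take real parts. The Sudakov--Fernique inequality then applies, because $\|\bigotimes\xi_a-\bigotimes\xi_a'\|_2^2\le N\sum\|\xi_a-\xi_a'\|_2^2$.

\begin{proof}[Proof of the upper inclusion in Theorem~\ref{main}]
Suppose that $z\in\mon H_\infty(B_{c_0})$ and that, for some $0\le c<c_*$ and all large $j$,
\begin{equation}\label{above}
F(j)\ge\log j-c(\log j)^{1/3}.
\end{equation}
By \eqref{first} we have $F(j)\sim\log j$, and so $z_j^2\le2(\log j)/j$ for large $j$.

The function $\phi(s)=\min(1,e^{1-s})$ satisfies $\int_0^\infty\phi=2$ and $\int_0^\infty\phi\,(1-\log\phi)=3$. Fix a small $\veps>0$ and an integer $G$ such that, with $\phi_g=\phi(g\veps)$,
\begin{equation}\label{Sigma}
\Sigma:=\sum_{g=1}^G\veps\phi_g(1-\log\phi_g)>3(1+\veps)^2c/c_* .
\end{equation}
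Let $k\to\infty$ and put $t=2(1+\veps)^6k^3/(\log2)^2$. For $1\le g\le G$ we introduce $d_g=\lfloor\veps\phi_gk\rfloor$ labels, called \emph{slots of type $g$}. To a slot $a$ of type $g$ we attach the number $b_a=(1+\veps)g\veps k/\log2$.

\medskip\noindent\emph{Step 1: distributing the first variables among the slots.}
Put $t'=t/(1+\veps)^2$. We claim that every nonempty set $\mathcal S$ of slots satisfies
\begin{equation}\label{hall}
\frac12\Big(\sum_{a\in\mathcal S}b_a\Big)^2\le t'|\mathcal S| .
\end{equation}
Let $\psi$ be the step function whose value on $((g-1)\veps,g\veps]$ is the number of slots of type $g$ in $\mathcal S$, divided by $\veps k$. Then $\psi\le\phi\le e^{1-s}$ and $p:=\int\psi=|\mathcal S|/k\le2$. Hence
\[
\int s\psi(s)\,ds\le\int_{1-\log p}^\infty se^{1-s}\,ds=p(2-\log p)\le2\sqrt p .
\]
The sum of the numbers $g\veps$ over the slots in $\mathcal S$ is thus at most $k(2\sqrt p+\veps p)\le2(1+\veps)k\sqrt p$. This is \eqref{hall}.

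Given an ordering of the slots, lay intervals of lengths $b_a$ end to end, starting from $0$. Let $\mu_a$ be the integral of $x$ over the interval of $a$. For any weights $y_a\ge0$, order the slots by decreasing weight. Then \eqref{hall} and summation by parts give $\sum y_a\mu_a\le t'\sum y_a$. By the minimax theorem there is a random ordering with $\EE\mu_a\le t'$ for every $a$. Let $p_a(x)$ be the probability that $x$ lies in the interval of $a$. Then $\sum_ap_a$ is the indicator of $[0,\sum b_a]$, and
\[
\int p_a(x)\,dx=b_a,\qquad\int xp_a(x)\,dx\le t'.
\]

Assign each index $j$ independently to at most one slot, choosing $a$ with probability equal to the mean of $p_a$ over $(F(j-1),F(j)]$. Since $\sum_jz_j^4F(j)^2<\infty$, Hoeffding's inequality gives an outcome in which the resulting disjoint sets $E_a$ all satisfy
\[
b_a':=\sum_{j\in E_a}z_j^2=b_a+O(\log k),\qquad\sum_{j\in E_a}z_j^2F(j)\le t'+O(k).
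\]
Their union is an initial interval of integers, of length $e^{O(k^2)}$.

\medskip\noindent\emph{Step 2: concentrated polynomials.}
Let $a$ be a slot of type $g$ and write $b=b_a'$. Put $w(\alpha)=\sum_j\alpha_j\lceil\log(j+1)\rceil$ and
\[
Q_a(x)=e^{-b/2}\sum_\alpha\frac{z^\alpha x^\alpha}{\alpha!},
\]
where $\alpha$ runs over the multi-indices supported in $E_a$ with $|\alpha|\ge b-b^{2/3}$ and $w(\alpha)\le t/(1+\veps)$. Uniformly in $a$,
\begin{equation}\label{Q}
\|Q_a\|_2\le1,\quad A(Q_a)=(1-o(1))e^{b/2},\quad\|Q_a\|_\infty^2\le e^{t/(1+\veps)+O(k^2)},\quad\|Q_a\|_1\le e^{-g\veps k/2}.
\end{equation}
The first estimate is Parseval's identity. The second is Chebyshev's inequality for independent Poisson variables $\alpha_j$ with means $z_j^2$: the mean and variance of $|\alpha|$ are $b$, while $w(\alpha)$ has mean at most $(1+o(1))t'$ and variance $O(k^2t)$. For the third, $\|Q_a\|_\infty^2$ is at most the number of terms, which is at most $e^{t/(1+\veps)}\prod_{j\in E_a}(1+1/j)$.

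For the fourth, observe that $\|\exp(\sqrt2\sum_{j\in E_a}z_jx_j)\|_1\le e^{b/2}$. The projection onto fixed values of $|\alpha|$ and $w(\alpha)$ is an average of rotations against a character, so it is contractive in $L_1$. Each such component of $Q_a$ therefore has norm at most $2^{-|\alpha|/2}$. Thus $\|Q_a\|_1\le t^22^{-(b-b^{2/3})/2}\le e^{-g\veps k/2}$.

\medskip\noindent\emph{Step 3: the last variables.}
After $\bigcup E_a$ take consecutive intervals $J_0,\dots,J_G$, where $J_g$ ends at the first index at which $F$ reaches $t+g\veps k$. Their masses are $m_0=t-\sum b_a'+O(1)$ and $m_g=\veps k+O(1)$ for $g\ge1$. By \eqref{above} and the Cauchy--Schwarz inequality,
\[
\sum_{j\in J_g}z_j\le\Gamma e^{g\veps k/2}\quad(0\le g\le G),\qquad\text{where}\quad\Gamma^2=\exp\big(t+ct^{1/3}+o(k)\big).
\]
For a slot $a$ of type $g\ge1$ and $j\in J_g$, let $Q_{a,j}$ be $Q_a$ composed with a uniformly random rotation of $\TT^{E_a}$, independently for each $j$. We can choose the rotations so that, on the whole torus,
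\begin{equation}\label{frame}
\sum_{j\in J_g}z_j^2|Q_{a,j}(x)|^2\le m_g+1,\qquad\sum_{j\in J_g}z_j|Q_{a,j}(x)|\le3\Gamma .
\end{equation}
Indeed, for fixed $x$ the two means are at most $m_g$ and $\Gamma$, by \eqref{Q}. All summands are at most $e^{-\veps t/4}$, since $z_j^2\le e^{-t+o(t)}$ on $J_g$. By Bernstein's inequality, the sums exceed $m_g+\frac12$ or $2\Gamma$ with probability at most $\exp(-e^{\veps t/5})$. Their Lipschitz constants are $e^{O(t)}$, so it suffices to control them on a net with $\exp(e^{O(k^2)})$ points. As $k^2=o(t)$, the union bound applies.

We also add $d_0=\lfloor m_0\rfloor$ slots of type $0$, with $Q_{a,j}=1$. They too satisfy \eqref{frame}.

\medskip\noindent\emph{Step 4: the random polynomial.}
For a slot $a$ of type $g$ put $\xi_a(x)=(z_jx_jQ_{a,j}(x))_{j\in J_g}$. Let $f(x)=\mathbf G\big((\xi_a(x))_a\big)$, where the Gaussian form $\mathbf G$ has one argument for each slot. By \eqref{frame}, $\|\xi_a\|_2^2\le m_g+1$ and $\|\xi_a\|_1\le3\Gamma$ at every point of the torus. The expected maximum of $e^{O(t)}$ standard Gaussians is $O(\sqrt t)$, so \eqref{chevet} gives
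\[
\EE\|f\|_\infty\le t^C\,\Gamma\prod_{g=0}^G(m_g+1)^{d_g/2}.
\]
Consider a monomial with exponents $\alpha_a$ on the sets $E_a$ and $\beta_g$ on the sets $J_g$, where $|\beta_g|=d_g$. Rotations do not change the moduli of coefficients. Its coefficient in $f$ is therefore a complex Gaussian with variance
\[
\prod_g\frac{d_g!}{\beta_g!}z^{2\beta_g}\prod_a|c_{\alpha_a}(Q_a)|^2 .
\]
Using $\sqrt{\beta_g!}\le\beta_g!$, the multinomial formula and \eqref{Q}, we obtain
\[
\EE A(f)\ge\exp\Big(\frac12\sum_ab_a'-o(k)\Big)\prod_{g=0}^G\frac{m_g^{d_g}}{\sqrt{d_g!}} .
\]
By Stirling's formula, $\log(m_g^{d_g}/d_g!)$ equals $m_0+o(k)$ for $g=0$, and $k\veps\phi_g(1-\log\phi_g)+o(k)$ for $g\ge1$. Consequently
\[
2\log\frac{\EE A(f)}{\EE\|f\|_\infty}\ge k\Sigma-ct^{1/3}-o(k).
\]
Since $t^{1/3}=3(1+\veps)^2k/c_*$, this tends to infinity by \eqref{Sigma}. That contradicts $A(f)\le C_z\|f\|_\infty$.
\end{proof}

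\subsection{The lower inclusion}\label{seclower}

We now assume that, for some $c>c_*$ and all large $j$,
\begin{equation}\label{below}
F(j)\le\log j-c(\log j)^{1/3}.
\end{equation}
After decreasing finitely many coordinates we may also assume $z_1\le1/4$. For large $j$,
\begin{equation}\label{level}
\ell_j:=\log(1/z_j^2)\ge\log j-\log\log j .
\end{equation}
Given a large integer $n$ we write
\[
t=\log n,\qquad k=k(n)=\lceil c_*t^{1/3}/3\rceil,\qquad n_1=\exp(2t^{1/4}).
\]
Let $T\subset(n/2,e^{t^2}]$ be a set of indices, let $B=(n_1,n]\setminus T$, and let $k\le d\le k+40$. Denote by $\mathcal J$ the set of $\jj=(j_1,\dots,j_d)\in T^d$ with at least $d-40$ distinct entries, and put $z_\jj=z_{j_1}\cdots z_{j_d}$. The following estimate is the core of the proof.

\begin{theorem}\label{core}
There is $c_1>0$ such that the following holds for all large $n$ and all $T,d$ as above. Let $f(x,y)=\sum_{\jj\in T^d}f_\jj(x)y_\jj$ be a polynomial on $\CC^B\times\CC^T$, with $f_\jj$ symmetric in $\jj$ and $\|f\|_\infty\le1$. Then
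\[
S:=\sum_{\jj\in\mathcal J}z_\jj A(f_\jj)\le\exp(-c_1t^{1/3}).
\]
\end{theorem}

We first deduce the inclusion from it.

\begin{proof}[Proof of the lower inclusion in Theorem~\ref{main}]
Let $f$ be a polynomial with $\|f\|_\infty\le1$, and fix a large power of two $n_0$. Assign each monomial to the least power of two $n\ge n_0$ for which its degree in the variables $j>n$ is at most $k(n)$. If $n>n_0$, its degree in the variables $j>n/2$ is at least $k(n/2)+1\ge k(n)$.

We begin with a rough bound of the kind used in \cite{BDFMS}. Let $\mathcal A$ be a set of multi-indices supported in $[1,n]$, and let $\mathcal B$ be a set of multi-indices of degree at most $k$ supported in $(n,\infty)$. Put $p=2k/(k-1)\le3$. Apply \eqref{weissler} with $q=1$ in the first $n$ variables, and the Bohnenblust--Hille inequality in the others. With H\"older's inequality this gives
\begin{equation}\label{rough}
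\sum_{\alpha\in\mathcal A,\ \beta\in\mathcal B}|c_{\alpha+\beta}(f)|z^{\alpha+\beta}\le C^k\Big(\sum_{\mathcal A}2^{|\alpha|}z^{2\alpha}\Big)^{1/2}\Big(\sum_{\mathcal B}z^{p\beta}\Big)^{1/p}.
\end{equation}
By \eqref{below} and \eqref{level}, the two sums on the right are at most $Cn^2$ and $C$. This bounds the contribution of $n=n_0$. For $n>n_0$, it shows that the following monomials contribute $O(1/n)$.
\begin{itemize}
\item Those of degree greater than $t^2$ in $[1,n]$. The first sum is then at most $Cn^42^{-t^2}$.
\item Those involving an index $j>e^{t^2}$. The second sum is then at most $t^Ce^{-t^2/k}$.
\item Those whose exponent $\alpha$ has excess $\sum_{j>n/2}(\alpha_j-1)_+\ge40$. The excess is then at least $20$ in $(n/2,n]$ or in $(n,\infty)$. Since $\sqrt n\sum_{j>n/2}z_j^4\le C$, the bounds $Cn^2$ and $C$ remain valid if each unit of excess carries an extra factor $\sqrt n$. So one of the two sums gains a factor $n^{-10}$.
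\end{itemize}

Order the indices in $(n/2,n]$, together with one extra marker, uniformly at random. Let $T$ consist of the indices preceding the marker and all indices in $(n,e^{t^2}]$. A remaining monomial involves at most $t^2$ indices of $(n/2,n]$. As the marker moves past these, its degree in $T$ rises from at most $k$ to at least $k$, in steps of at most $40$. So that degree lies in $[k,k+40]$ with probability at least $1/(t^2+1)$.

Fix $T$ and $d$. By \eqref{weissler} with $q=1$, summation over the exponents of the variables $j\le n_1$ can be replaced by integration over those variables, at the cost of a factor $\prod_{j\le n_1}(1-2z_j^2)^{-1/2}\le Cn_1$. Freeze them, set the variables $j>e^{t^2}$ equal to zero, and take the $d$-homogeneous part in $T$. Theorem~\ref{core} applies to the result. Altogether, the monomials assigned to $n$ contribute at most
\[
C/n+Ct^2\exp(2t^{1/4}-c_1t^{1/3})
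\]
to $A(f)$. This is summable over the powers of two.
\end{proof}

To prove Theorem~\ref{core}, fix $0<\veps\le1/100$ and take $n$ large in terms of $\veps$ and $z$. Put
\[
\delta=t^{-1/2},\qquad r=2-\delta,\qquad u_\jj=\log(|f_\jj|^2+e^{-L}).
\]
Note that $\delta d\log t=o(1)$. We may assume $S>0$. For $j\in T$ define the continuous plurisubharmonic function
\[
v_j=\frac1r\log\sum_{\ii:\,(j,\ii)\in\mathcal J}z_\ii^{\delta}\,e^{ru_{(j,\ii)}/2}
\]
on $\CC^B$. We need a mixed Littlewood inequality for these functions. The usual Khinchine constant is exponential in $d$, which would change $c_*$, so we use Section~\ref{secdrift} instead.

\begin{lemma}\label{slot}
For every $x$ in the closed unit polydisc of $\CC^B$,
\[
\sum_{j\in T}\exp\big(v_j(x)-5\ell_j/t\big)\le t^C/\sqrt{d!}\,.
\]
\end{lemma}

\begin{proof}
For a $(d-1)$-homogeneous polynomial $g$ on $\CC^T$ put $[g]=(\sum_\alpha z^{\delta\alpha}|c_\alpha(g)|^r)^{1/r}$. We first show that
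\begin{equation}\label{khin}
[g]^{1+5/t}\le C(\|g\|_1+e^{-L/2})\qquad\text{if }\|g\|_\infty\le1 .
\end{equation}
Use Section~\ref{secdrift} with $\zeta_j=z_j/t$, $\kappa_j=0$ and $\delta_j=\delta$. As $\sum\zeta_j^2\le1$, Proposition~\ref{coeff} gives $V_0(u_g)\ge2\log[g]-C$. Apply Proposition~\ref{dilate} to the single polynomial $g$, with $s_j=1$. Then $W=\sum\EE|a_j|^2$ and
\[
2\log[g]-C+\chi\sqrt{\log t}\le\EE u_g(X)-W .
\]
For $\sigma=-\frac12\log2$, parts (b) and (c), with Lemma~\ref{basic}(a) applied to $u_g/2$, give
\[
\EE u_g(X)-W\le2\log(\|g\|_1+e^{-L/2})+W+\chi/\veps+1 .
\]
For $\sigma=t/5$ the point $X^w$ remains in the polydisc, where $u_g\le1$. So (c) gives
\[
W\le\frac\chi\veps+\frac5t\big(1-\EE u_g(X)\big)\le\frac\chi\veps+\frac5t\big(C-2\log[g]\big).
\]
Since $\sqrt{\log t}\ge2/\veps$, these three inequalities imply \eqref{khin}.

Now fix $x$ and let $g_j(y)=(ed)^{-1}\partial_{y_j}f(x,y)=e^{-1}\sum_\ii f_{(j,\ii)}(x)y_\ii$. Cauchy's estimate with radius $1/d$ gives $\sum_j|g_j|\le1$ on the polydisc. Hence, by \eqref{khin},
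\[
\sum_jz_j^{10/t}[g_j]\le\sum_j\big([g_j]^{1+5/t}+z_j^2\big)\le C+t^2 .
\]
If $(j,\ii)\in\mathcal J$, then $\ii$ has at least $(d-1)!/41!$ distinct permutations. Therefore
\[
e^{v_j(x)}\le C\big((d-1)!\big)^{-(r-1)/r}[g_j]+|T|^de^{-L/2}.
\]
The lemma follows, because $(d!)^\delta\le C$ and $d\log|T|=o(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
Let $\jj\in\mathcal J$ be random, with probabilities $z_\jj A(f_\jj)/S$. Its law is invariant under permutations of the entries. Put
\[
\ell=\EE\ell_{j_1},\qquad D=\ell-H(j_1),\qquad\tau=dH(j_1)-H(\jj)\ge0 .
\]
By the definition of $H(\jj)$,
\begin{equation}\label{logS}
2\log S=2\EE\log A(f_\jj)+d\ell-2dD-2\tau .
\end{equation}

\noindent\emph{Step 1: the process.}
Set $\Lambda=\sqrt{2kt}$ and $\gamma=(\log2+4\veps)/d$. For $i\in B$ let
\[
s_i^*=\min(1,\ell_i/\Lambda),\qquad\kappa_i=\gamma(1-s_i^*),\qquad\delta_i=\frac{2\log^2t}{\log i},\qquad\zeta_i=z_i/\rho_i ,
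\]
with $\rho_i$ as in Proposition~\ref{coeff}. By \eqref{level}, the hypotheses of Section~\ref{secdrift} hold. Summation by parts with \eqref{below} gives
\begin{equation}\label{kappa}
\sum_B\delta_iz_i^2\le C\log^3t,\qquad\sum_B\kappa_iz_i^2\le(1+o(1))\gamma\Lambda/2 .
\end{equation}
Let $F_B$ be the mass of $B$. In Proposition~\ref{coeff} we bound the norm below by the $L_1(\nu)$-norm, which is $A(g)\prod(1-\zeta_i^2)$. This gives
\[
\EE V_0(u_\jj)-1\ge Y:=2\EE\log A(f_\jj)-F_B-\sum_B\kappa_iz_i^2-C\log^3t .
\]
Take $X$ and $\chi$ from Proposition~\ref{dilate}, with $\beta=\jj$. Put $I=\sum\EE|a_i|^2$ and $W^*=\sum s_i^*\EE|a_i|^2$. Then \eqref{value} gives
\begin{equation}\label{start}
Y+\chi\sqrt{\log t}\le\EE u_\jj(X)-I-\gamma(I-W^*).
\end{equation}
In particular $\EE u_\jj(X)\ge Y$.

Let $I_1$ and $I_0$ be the sums $\sum\EE|b_i|^2$ for $\mathcal G=\sigma(j_1)$ and for trivial $\mathcal G$, respectively. Put $J=I_1-I_0\ge0$. By Proposition~\ref{dilate}(a), up to errors $o(1)$, the mutual information of $j_1$ and $X$ is $J$, and that of $\jj$ and $X$ is $I-I_0$. Hence
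\begin{align}
H(j_1|X)&=\ell-D-J+o(1),\label{H1}\\
H(\jj|j_1,X)&=(d-1)(\ell-D)-\tau-(I-I_1)+o(1).\label{H2}
\end{align}
The law of $\jj$ given $X$ is still symmetric, so $H(\jj|X)\le dH(j_1|X)$. This gives
\begin{equation}\label{share}
J\le(I+\tau)/d+o(1).
\end{equation}

\noindent\emph{Step 2: the drift associated with one index.}
Write $2/r=1+\delta'$, so that $0<\delta'\le\delta$. Let $X'$ be any function of $(j_1,X)$. Gibbs' inequality, applied conditionally on $(j_1,X)$, gives
\[
\EE u_\jj(X')\le2\EE v_{j_1}(X')+\delta'(d-1)\ell-(1+\delta')H(\jj|j_1,X).
\]
By \eqref{H2} it follows that
\begin{equation}\label{gibbs}
\EE u_\jj(X')\le2\EE v_{j_1}(X')-(d-1)\ell+(1+\delta')\big((d-1)D+\tau+I\big)-I_1+o(1).
\end{equation}
With a sufficiently large constant $C$, put
\[
Q=-\Big(d+1-\frac{10}t\Big)\ell+2D+(1+\delta')\big((d-1)D+\tau\big)-\log d!+C\log t
\]
and $U=\EE u_\jj(X)-Q-(1+\delta')I$. We estimate $U$ in two ways, both with $s_i=1$.

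First take $\mathcal G=\sigma(j_1)$ and $\re w=-\frac12\log2$. By Proposition~\ref{dilate}(b) and Lemma~\ref{basic}(a),
\[
\EE v_{j_1}(X^w)\le\EE\log\int e^{v_{j_1}}+\frac{I_1}2+o(1).
\]
Integrate Lemma~\ref{slot} over the torus and apply Gibbs' inequality to $j_1$. We get
\[
2\EE v_{j_1}(X^w)\le-2(\ell-D)+10\ell/t-\log d!+I_1+C\log t .
\]
By \eqref{gibbs}, $\EE u_\jj(X^w)\le Q+(1+\delta')I$. Proposition~\ref{dilate}(c) now yields
\begin{equation}\label{U1}
U\le(\log2+2\veps)(J+I_0)+\chi/\veps .
\end{equation}

Next take trivial $\mathcal G$ and $\re w=1/\veps$. Then $X^w$ is a function of $X$ with values in the polydisc. Apply Lemma~\ref{slot} at the point $X^w$, and Gibbs' inequality conditionally on $X$. By \eqref{H1},
\[
2\EE v_{j_1}(X^w)\le-2(\ell-D-J)+10\ell/t-\log d!+C\log t .
\]
Since $2J-I_1\le J$, \eqref{gibbs} gives $\EE u_\jj(X^w)\le Q+(1+\delta')I+J$. Proposition~\ref{dilate}(c) yields
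\begin{equation}\label{U2}
\veps U+I_0\le\veps J+\chi/\veps .
\end{equation}
Adding \eqref{U1} and \eqref{U2} removes $I_0$ and shows that $U\le(\log2+3\veps)J+2\chi/\veps$. By \eqref{share} and $\delta'\le\veps/d$, we conclude that
\begin{equation}\label{middle}
\EE u_\jj(X)-I\le Q+\gamma(I+\tau)+2\chi/\veps+1 .
\end{equation}

\noindent\emph{Step 3: the full drift.}
Take $\mathcal G=\sigma(\jj)$, $s_i=s_i^*$ and $\re w=(1-2\veps)\Lambda/2$. Then $|e^{s_iw}|\le z_i^{-(1-2\veps)}$. As $\zeta_i\le2z_i$, \eqref{tiny} shows that $X^w$ stays in the polydisc, where $u_\jj\le1$. Proposition~\ref{dilate}(c) gives
\[
W^*\le(1+5\veps)\frac{1-\EE u_\jj(X)}\Lambda+\frac\chi\veps .
\]
Put $\theta=(1+5\veps)\gamma/\Lambda$, which is $O(1/t)$. Then $\gamma W^*\le\theta(1-Y)+\chi/\veps$. Insert this and \eqref{middle} in \eqref{start}. Since $\sqrt{\log t}\ge3/\veps$, the terms with $\chi$ can be dropped, and
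\begin{equation}\label{Y}
(1+\theta)Y\le Q+\gamma\tau+2 .
\end{equation}

\noindent\emph{Step 4: summing over the last indices.}
Let $Z=Y+d\ell-2dD-2\tau$. When \eqref{Y} is rewritten in terms of $Z$, the coefficient of $\tau$ is negative. Therefore
\[
(1+\theta)Z\le-\mu\ell-d'D-\log d!+C\log t,
\]
where
\[
\mu=1-\theta d-10/t,\qquad d'=2d(1+\theta)-2-(1+\delta')(d-1)=d-1+o(1).
\]
By Gibbs' inequality,
\[
-\mu\ell-d'D\le d'\log\sum_{j\in T}z_j^2e^{-\mu\ell_j/d'} .
\]
By \eqref{level}, every $j\in T$ satisfies $\ell_j\ge t-\log(2t)+(1-1/t)\log_+(j/n)$. Put
\[
\lambda=\mu(1-1/t)/d',\qquad\Delta=t-ct^{1/3}-F_B\in[0,t].
\]
For $j\ge n$, \eqref{below} shows that the mass of $T\cap[1,j]$ is at most $\Delta+\log(j/n)$. Summation by parts then gives $\sum_Tz_j^2\min(1,n/j)^\lambda\le\Delta+1/\lambda$. As $d'\lambda\le1$, we obtain
\[
-\mu\ell-d'D\le-\mu t+\log(2t)+d'\log(1/\lambda)+\Delta .
\]
By Stirling's formula, $d'\log(1/\lambda)-\log d!\le d+C\log t$. Since $\theta=O(1/t)$, it follows that
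\[
Z\le\Delta-t+\theta dt+d+C\log t .
\]
Together with \eqref{logS}, \eqref{kappa} and the definition of $Y$, this gives
\[
2\log S\le-ct^{1/3}+d+\theta dt+\frac{\gamma\Lambda}2+o(k).
\]
Finally, $t\sim2k^3/(\log2)^2$ and $\Lambda\sim2k^2/\log2$. So each of $d$, $\theta dt$ and $\gamma\Lambda/2$ is at most $(1+12\veps)k$ for large $n$. Since $3k\sim c_*t^{1/3}$ and $c>c_*$, a small enough choice of $\veps$ completes the proof.
\end{proof}

\section{Some consequences}\label{seccons}

\subsection{Sequences close to $1/\sqrt n$}

All sequences in the next statement satisfy $z_n\sim1/\sqrt n$, so \eqref{first} does not distinguish between them.

\begin{corollary}\label{examples}
Let $a\in\mathbb R$, and let $z\in B_{c_0}$ satisfy
\[
z_n^{*2}=\frac1n\Big(1-\frac{a+o(1)}{(\log n)^{2/3}}\Big).
\]
Put $a_*=\big((\log2)^2/2\big)^{1/3}=0.62\ldots$ Then $z\in\mon H_\infty(B_{c_0})$ if $a>a_*$, and $z\notin\mon H_\infty(B_{c_0})$ if $a<a_*$. In particular, some $f\in H_\infty(B_{c_0})$ has a monomial expansion that does not converge absolutely at $(1/\sqrt{n+1})_n$.
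\end{corollary}

\begin{proof}
Summing gives $\mathfrak d_n(z)\to3a$, and $c_*=3a_*$.
\end{proof}

\subsection{Multipliers of Dirichlet series}

Let $\mathcal H_\infty$ be the space of Dirichlet series $\sum a_nn^{-s}$ that define bounded holomorphic functions on $\re s>0$. A sequence $(b_n)$ is an \emph{$\ell_1$-multiplier} of $\mathcal H_\infty$ if $\sum|a_nb_n|<\infty$ for every such series. Let $p_j$ denote the $j$th prime.

\begin{corollary}
Let $(b_n)$ be completely multiplicative, with $z=(b_{p_j})_j\in B_{c_0}$. If $\liminf\mathfrak d_n(z)>c_*$, then $(b_n)$ is an $\ell_1$-multiplier of $\mathcal H_\infty$. If $\limsup\mathfrak d_n(z)<c_*$, it is not.
\end{corollary}

\begin{proof}
The Bohr transform $a_{p^\alpha}=c_\alpha$ identifies $\mathcal H_\infty$ with $H_\infty(B_{c_0})$, see \cite{HLS}, and $b_{p^\alpha}=z^\alpha$. Now apply Theorem~\ref{main}.
\end{proof}

\end{document}
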